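\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Sharp stability of the sphere covering inequality and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the deficit in the sphere covering inequality, and in its dual, controls the squared $L^2$ distance of the two conformal factors from a pair of complementary spherical caps. The exponent is optimal, and the constant depends neither on the simply connected domain nor on the sizes of the caps. With scalar curvature in place of Gauss curvature, the estimate holds on balls of every dimension. For $n\geq3$ it fails on every other smooth bounded domain with connected boundary. We also find the optimal planar bound when the boundary values differ.
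\end{abstract}
\maketitle

\section{Introduction}

Uniqueness and symmetry problems for equations of Liouville type,
\[
\Delta u+e^{2u}=f\quad\text{in }\Omega\subset\mathbb R^2,
\]
often come down to comparing two solutions that agree on the boundary of a region. A basic tool for this was found by Gui and Moradifam \cite{GM} for $\lambda=1$, and extended by Gui, Hang and Moradifam \cite{GHM}.

\begin{theorem}[{\cite[Theorem 1.2]{GHM}}]\label{old}
Let $\Omega_0\subset\mathbb R^2$ be a simply connected domain, $\Omega\subset\Omega_0$ bounded and open, and $0<\lambda\leq1$. Suppose $u_1\in C^2(\overline{\Omega_0})$ and $u_2\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\Delta u_1+e^{2u_1}\geq0\ \text{ in }\Omega_0,\qquad\int_{\Omega_0}e^{2u_1}dx\leq4\pi,\\
\Delta u_2+\lambda e^{2u_2}\geq\Delta u_1+e^{2u_1}\ \text{ in }\Omega.
\end{gathered}
\end{equation}
If $u_2>u_1$ in $\Omega$ and $u_2=u_1$ on $\partial\Omega$, then $\int_\Omega(e^{2u_1}+e^{2u_2})dx\geq4\pi/\lambda$.
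\end{theorem}

For $\lambda=1$, equality forces the metrics $e^{2u_j}|dx|^2$ to be complementary caps of the unit sphere \cite{GM}, and there is a dual theorem with the two inequalities in $\Omega$ reversed \cite{GHM}. Singular weights are treated in \cite{BGJM} and lower curvature bounds in \cite{GL}. Recently Gui and Moradifam \cite{GM2} estimated how the lower bound changes when the boundary values differ by a constant. These results leave open whether a pair that nearly attains equality is close to a pair of caps. We answer this with the optimal rate, in the form that Bianchi and Egnell \cite{BE} gave to the Sobolev inequality.

The argument works in every dimension $n\geq2$. Put
\[
k=\frac{n-2}2,\qquad\ell(u)=\int_0^ue^{k\xi}d\xi,\qquad N_\lambda[u]=\Delta\ell(u)+\frac n2\lambda e^{(k+2)u},\qquad N=N_1.
\]
Then $N_\lambda[u]\geq0$ says that $e^{2u}|dx|^2$ has scalar curvature at most $\lambda n(n-1)$. For $n=2$ we have $N_\lambda[u]=\Delta u+\lambda e^{2u}$. The spherical caps on the unit ball $B$ are
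\[
u_{\tau,o}=\log\frac{2e^\tau|\varphi_o'|}{1+e^{2\tau}|\varphi_o|^2},\qquad\tau\in\mathbb R,\ o\in B,
\]
where $\varphi_o$ is a M\"obius transformation of $B$ sending $o$ to $0$ and $|\varphi_o'|$ is its conformal factor. The caps $u_{-\tau,o}$ and $u_{\tau,o}$ are complementary.

By a \emph{conformal ball} $\Omega$ we mean $B$ if $n\geq3$, and any bounded simply connected domain if $n=2$. In the latter case the caps are pulled back by a Riemann map. Define
\[
d_\lambda(u_1,u_2)^2=\inf_{\tau,o}\int_\Omega\Big[\big(e^{\frac n2u_1}-\lambda^{-\frac n4}e^{\frac n2u_{-\tau,o}}\big)^2+\big(e^{\frac n2u_2}-\lambda^{-\frac n4}e^{\frac n2u_{\tau,o}}\big)^2\Big]dx.
\]

\begin{theorem}\label{main}
There is $c_n>0$, depending only on $n$, with the following property. Let $\Omega$ be a conformal ball and $0<\lambda\leq1$. If $u_1,u_2\in C^2(\overline\Omega)$ satisfy
\[
N_\lambda[u_2]\geq N[u_1]\geq0\ \text{ and }\ u_2>u_1\ \text{ in }\Omega,\qquad u_2=u_1\ \text{ on }\partial\Omega,
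\]
then
\[
\int_\Omega(e^{nu_1}+e^{nu_2})dx\geq\frac{|S^n|}{\lambda^{n/2}}+c_n\,d_\lambda(u_1,u_2)^2.
\]
\end{theorem}

The dual inequality is stable in the same sense.

\begin{theorem}\label{dual}
Let $\Omega$ be a conformal ball. If $u_1,u_2\in C^2(\overline\Omega)$ satisfy $N[u_1]\geq0$, $N[u_2]\leq N[u_1]$ and $u_2<u_1$ in $\Omega$, and $u_2=u_1$ on $\partial\Omega$, then
\begin{equation}\label{stab}
\int_\Omega(e^{nu_1}+e^{nu_2})dx\geq|S^n|+c_n\,d_1(u_1,u_2)^2.
\end{equation}
\end{theorem}

The exponent $2$ cannot be lowered in either theorem (Example \ref{sharp}). Both come from a statement in which the functions need not be ordered.

\begin{theorem}\label{general}
Let $\Omega$ be a conformal ball and $u_1,u_2\in C^2(\overline\Omega)$. Suppose $N[u_2]\geq\max(N[u_1],0)$ in $\Omega$, $u_2\leq u_1$ on $\partial\Omega$, and $u_2>u_1$ somewhere. Then \eqref{stab} holds.
\end{theorem}

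We do not compute $c_n$, and in the plane we do not obtain the remainder for multiply connected $\Omega$. For $n\geq3$ the restriction to balls is necessary.

\begin{theorem}\label{ball}
Let $n\geq3$, and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with connected boundary that is not a round ball. Then there are $u_1,u_2\in C^\infty(\overline\Omega)$, equal on $\partial\Omega$, with $N[u_2]\geq N[u_1]\geq0$ and $u_2>u_1$ in $\Omega$, such that $\int_\Omega(e^{nu_1}+e^{nu_2})dx<|S^n|$.
\end{theorem}

Our last result concerns the boundary values, and contains Theorem \ref{old} as the case $c_0=0$. For $\lambda=1$ and $c_0>0$ it strictly improves the bound $4\pi(1-c_0/M_0)$ of \cite{GM2}.

\begin{theorem}\label{gap}
In the setting of Theorem \ref{old}, assume \eqref{hyp} and $u_2-u_1\leq c_0$ on $\partial\Omega$, where $0\leq c_0<M_0=\max_{\overline\Omega}(u_2-u_1)$. Then
\[
\int_\Omega(e^{2u_1}+e^{2u_2})dx\geq\frac{4\pi}\lambda\Big(1-\frac{\sinh c_0}{\sinh M_0}\Big).
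\]
For $\lambda=1$ equality is attained for all such $c_0$ and $M_0$.
\end{theorem}

The proofs in \cite{GM,GHM} use the level sets of $u_2-u_1$. For Theorem \ref{general} we instead rearrange each metric separately in hyperbolic space, by Talenti's method \cite{T}. Hyperbolic level sets were used for analytic functions by Kulikov \cite{K}, following Nicola and Tilli \cite{NT}, and for log-subharmonic functions in \cite{KR}. A Riccati inequality couples the two rearrangements and shows that their volume profiles are those of complementary caps, with an error linear in the deficit. We then recover the metrics from the profiles, using the quantitative isoperimetric inequality of \cite{BDS}. A related passage from distribution functions to stability, for holomorphic functions, appears in \cite{GGRT}.

Section \ref{s2} treats the profiles. Theorems \ref{main}--\ref{general} are proved in Section \ref{s3}, and Theorems \ref{ball} and \ref{gap} in Section \ref{s4}.

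\section{Differential inequalities on hyperbolic space}\label{s2}

The letters $c,C$ denote positive constants depending only on $n$, and $a=nk/2$. In this section and the next, all volumes and areas are divided by $|S^{n-1}|$. Set
\[
M(\theta)=\int_{-\infty}^\theta\sech^n\xi\,d\xi,\qquad\Lambda=M(\infty)=\frac{|S^n|}{|S^{n-1}|},\qquad F(M(\theta))=\sech^n\theta.
\]
Since $F'(M(\theta))=-n\tanh\theta$, the function $F$ is concave on $[0,\Lambda]$. We extend it by zero.

Regard $B$ as $\mathbb H^n$, with metric $e^{2\rho}|dx|^2$, $e^\rho=2/(1-|x|^2)$, and measure $\mu$. Let $r$ be the distance from $0$, $s=\sinh r$ and $t=\log|x|$, so that $dt=dr/s$. A dot denotes $d/dt$, and $f^*$ is the radially nonincreasing rearrangement of $f$. We use the isoperimetric, P\'olya--Szeg\H o and Hardy--Littlewood inequalities in $\mathbb H^n$; see \cite{Ba}.

\begin{definition}
A locally Lipschitz function $u$ on $B$ is admissible if $N[u]\geq0$ weakly, $V=\int_Be^{nu}dx<\infty$, and $w=u-\rho\to-\infty$ at $\partial B$. We then write
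\[
h=w^*,\qquad\varrho=se^h,\qquad m(t)=\int_{-\infty}^t\varrho^n\,dt,\qquad\beta=\varrho^n-F(m),
\]
and call $m$ the profile of $u$.
\end{definition}

Thus $m(t)$ is the largest value of $\int_Ee^{nu}dx$ among sets with $\mu(E)=\mu(\{|x|<e^t\})$. For $u_{\tau,o}$ we have $e^{-h}=\cosh\tau\cosh r-\sinh\tau$ and $m(t)=M(t+\tau)$. In the hyperbolic metric, $N[u]\geq0$ reads
\begin{equation}\label{sub}
-\Delta\ell(w)\leq H(w):=\tfrac n2e^{kw}(1+e^{2w}).
\end{equation}

\begin{lemma}
If $u$ is admissible, then $h$ is locally Lipschitz in $r$. For every nonincreasing Lipschitz function $\psi\geq0$ and almost every $r$,
\begin{equation}\label{tal}
\psi s^{n-1}e^{kh}h'\geq\int_0^r\big(\psi'e^{kh}h'-\psi H(h)\big)s^{n-1}dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r_1<r_2$, $\xi_i=\ell(h(r_i))$ and $A=\{\xi_2<\ell(w)<\xi_1\}$. Test \eqref{sub} with $\min((\ell(w)-\xi_2)^+,\xi_1-\xi_2)$. With the coarea formula and the isoperimetric and Cauchy--Schwarz inequalities, this gives
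\[
(\xi_1-\xi_2)^2s(r_1)^{2n-2}\leq\Big(\int_A|\nabla\ell(w)|d\mu\Big)^2\leq(\xi_1-\xi_2)\int_{r_1}^{r_2}s^{n-1}dr\int_0^{r_2}H(h)s^{n-1}dr.
\]
Hence $h$ is locally Lipschitz, and $E=s^{n-1}e^{kh}h'+\int_0^rH(h)s^{n-1}dr\geq0$ almost everywhere. Inequality \eqref{tal} is $\psi E-\int_0^r\psi'E\,dr\geq0$.
\end{proof}

\begin{lemma}\label{mono}
If $u$ is admissible, then $\beta\geq0$, and $\beta$ is nondecreasing as long as $m<\Lambda$. If $V\leq\Lambda+\delta$ with $0\leq\delta\leq1$, then $\beta(t')\geq\beta(t)-C\delta$ for $t\leq t'<\min(t+1,0)$.
\end{lemma}

\begin{proof}
Put $\chi=\dot\varrho/\varrho=\cosh r+sh'$. Taking $\psi=e^{kh}$ in \eqref{tal}, we get
\[
\varrho^{2k}(\chi-\cosh r)\geq\int_{-\infty}^t\varrho^{2k}\big[k(\chi-\cosh r)^2-\tfrac n2(s^2+\varrho^2)\big]dt.
\]
While $m<\Lambda$, write $m=M(\theta)$, $z=\sech\theta$, $p=-\tanh\theta$ and $y=\varrho/z$, so that $\dot p=-z^2y^n$. Afterwards set $p=-1$. The function $\varrho^{2k}(\cosh r-p)$ vanishes at $-\infty$. Adding it to both sides gives
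\[
\varrho^{2k}(\chi-p)\geq\int_{-\infty}^t\varrho^{2k}\big[k(\chi-p)^2+k(1-p^2)-\dot p-\tfrac n2\varrho^2\big]dt.
\]
While $m<\Lambda$, the last three terms add up to $z^2(k+y^{2k+2}-(k+1)y^2)\geq0$. So the right side is at least $-\frac n2(m-\Lambda)^+$, and
\[
\frac d{dt}\big(\beta+n(m-\Lambda)^+\big)=n\varrho^n(\chi-p)\geq-\tfrac{n^2}2\varrho^2(m-\Lambda)^+.
\]
The claims follow, since $\beta(-\infty)=0$, $\beta=\varrho^n$ when $m\geq\Lambda$, and $\varrho^2\leq1+\varrho^n$.
\end{proof}

Two metrics are coupled through the difference quotient
\[
Q(z_1,z_2)=\frac n2\,\frac{z_2^{k+2}-z_1^{k+2}}{\ell(\log z_2)-\ell(\log z_1)}=\frac{n(n+2)}4\int_0^1\big((1-\sigma)z_1^k+\sigma z_2^k\big)^{2/k}d\sigma,
\]
where for $k=0$ the integrand is $(z_1^{1-\sigma}z_2^\sigma)^2$. The function $Q$ is increasing in each variable and homogeneous of degree $2$, and $Q\geq az_j^2$. Power means with exponent at most $1$ are concave and increasing. Hence $Q^{n/2}$, and also $Q$, is a concave function of $(z_1^n,z_2^n)$.

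For the rest of the section, $u_1$ and $u_2$ are admissible and
\begin{equation}\label{unst}
\int_B|\nabla\phi|^2dx\leq\int_BQ(e^{u_1},e^{u_2})\phi^2dx\quad\text{for some }\phi\in H_0^1(B)\setminus\{0\}.
\end{equation}

\begin{lemma}\label{zero}
Let $q=Q(\varrho_1,\varrho_2)$. The equation $\ddot\eta=(k^2-q)\eta$ has a solution that is positive near $-\infty$, satisfies $\dot\eta/\eta=k+O(e^{2t})$ there, and has a first zero $T\leq0$.
\end{lemma}

\begin{proof}
For a bounded radial $P\geq0$ in $L^{n/2}(\mu)$, let $\Psi_P$ be the radial solution of $-\Delta\Psi=(a+P)\Psi$ with $\Psi(0)=1$. Then $\eta_P=s^k\Psi_P$ solves $\ddot\eta=(k^2-s^2P)\eta$ and has the stated behavior at $-\infty$. It is $C^1$ up to $t=0$, because $s^2P\in L^{n/2}(dt)$. By Jacobi's criterion, $\eta_P$ has a zero in $(-\infty,0]$ if and only if
\begin{equation}\label{form}
\int\big(|\nabla\Phi|^2-(a+P)\Phi^2\big)d\mu\leq0
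\end{equation}
for some nonzero radial $\Phi\in H^1(\mathbb H^n)$.

Let $P_0=Q(e^{w_1},e^{w_2})^*$ and $P_1=Q(e^{h_1},e^{h_2})$. By conformal invariance and rearrangement, \eqref{unst} gives \eqref{form} for $P_0$ and $\Phi=|e^{-k\rho}\phi|^*$. Let $\Psi$ be $\Psi_{P_0}$, cut off at the first zero of $\eta_{P_0}$. It gives equality in \eqref{form} for $P_0$. Since $q=s^2P_1$, it suffices to show that $\int(P_0-P_1)\Psi^2d\mu\leq0$.

Being concave, nonnegative and homogeneous of degree one in $x_j=z_j^n$, the function $Q^{n/2}$ has the form $b_1x_1+b_2x_2+\int\min(x_1,\sigma x_2)\,d\nu(\sigma)$ with $b_j\geq0$ and $\nu\geq0$. As $\min(f,g)^*\leq\min(f^*,g^*)$, the integral of $P_0^{n/2}-P_1^{n/2}$ over each centered ball is nonpositive.

The function $\Psi$ is nonincreasing, and $P_0\geq ae^{2h_j}$. Where $\Psi>0$, inequality \eqref{tal} with $\psi=k\Psi$ therefore gives
\[
s^{n-1}\Psi(e^{kh_j})'\geq\int_0^r\big(\Psi'(e^{kh_j})'+e^{kh_j}\Delta\Psi\big)s^{n-1}dr=s^{n-1}e^{kh_j}\Psi'.
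\]
So $\Psi e^{-kh_j}$ is nonincreasing for both $j$. By homogeneity and monotonicity of $Q$, so is $\Psi^2P_1^{-k}$. Concavity of $x^{2/n}$ now yields
\[
\int(P_0-P_1)\Psi^2d\mu\leq\frac2n\int\big(P_0^{n/2}-P_1^{n/2}\big)\Psi^2P_1^{-k}d\mu\leq0.\qedhere
\]
\end{proof}

\begin{proposition}\label{profile}
The deficit $\delta=V_1+V_2-\Lambda$ is nonnegative. If $\delta\leq c$, there is $\tau\in\mathbb R$ such that
\[
|m_1(t)-M(t-\tau)|+|m_2(t)-M(t+\tau)|\leq C\delta\quad\text{for all }t\leq0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two identities.} For $\Sigma=\theta_1+\theta_2<0$, put $z_j=\sech\theta_j$, $p_j=-\tanh\theta_j$, $X(\theta)=\ell(\log\sech\theta)$, and
\[
W=X(\theta_2)-X(\theta_1),\qquad\omega=\frac{X'(\theta_2)-X'(\theta_1)}W,\qquad\Gamma=\frac{(z_1z_2)^k(p_1-p_2)^2}{2W^2}.
\]
Since $W/(\theta_2-\theta_1)$ is smooth and positive, $\omega$ and $\Gamma$ are smooth across $\theta_1=\theta_2$. We claim that
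\begin{equation}\label{id}
(\partial_{\theta_1}+\partial_{\theta_2})\omega+\omega^2=k^2-Q(z_1,z_2),\qquad-\partial_{\theta_j}\omega=\tfrac1nz_j\partial_{z_j}Q+\Gamma.
\end{equation}
We have $X'=z^kp$, $X''=kz^k-\frac n2z^{k+2}$ and $kW=z_2^k-z_1^k$. These give the first identity, and also
\begin{align*}
-W^2\partial_{\theta_2}\omega&=(z_1z_2)^k(1-p_1p_2)-z_2^n+(k+1)z_2^{k+2}W,\\
\tfrac1nW^2z_2\partial_{z_2}Q&=\tfrac12\big((k+2)z_2^{k+2}W-z_2^n+z_2^kz_1^{k+2}\big).
\end{align*}
The difference is $(z_1z_2)^k(1-p_1p_2-\frac12z_1^2-\frac12z_2^2)=W^2\Gamma$. The case $j=1$ is symmetric.

With $\gamma=\log(z_2/z_1)$ and $d=\theta_2-\theta_1$ we also have
\begin{gather*}
\omega=\tfrac k2(p_1+p_2)-\sqrt{2\Gamma}\cosh\tfrac{k\gamma}2,\qquad\sqrt{2\Gamma}=\frac{p_1-p_2}{\int_0^\gamma\cosh(k\sigma/2)\,d\sigma},\\
\tanh\tfrac\gamma2=-\tanh\tfrac\Sigma2\tanh\tfrac d2,\qquad p_1-p_2=\frac{2\sinh d}{\cosh\Sigma+\cosh d}.
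\end{gather*}
Consequently, uniformly in $d$,
\begin{equation}\label{gam}
\Gamma\geq c(1+\omega^2)\quad\text{and}\quad\omega\leq k-c/|\Sigma|\qquad\text{for }-1\leq\Sigma<0.
\end{equation}

\emph{Step 2: comparison.} While $m_1+m_2<\Lambda$, define $\theta_j(t)$ by $m_j=M(\theta_j)$. Then $\Sigma<0$ and $\varrho_j^n=z_j^n\dot\theta_j$, and $\dot\theta_j\geq1$ by Lemma \ref{mono}. Concavity gives $q\leq Q(z_1,z_2)+\frac1n\sum_j(\dot\theta_j-1)z_j\partial_{z_j}Q$. So by \eqref{id},
\begin{equation}\label{ric}
\dot\omega+\omega^2\leq k^2-q-\Gamma(\dot\Sigma-2).
\end{equation}
Take $\eta$ and $T$ from Lemma \ref{zero}. By \eqref{ric}, the function $(\dot\eta/\eta-\omega)\exp\int(\dot\eta/\eta+\omega)dt$ is nondecreasing. It tends to $0$ at $-\infty$, since $\omega=k+O(e^{2t})$ by Cauchy's mean value theorem. Thus $\dot\eta/\eta\geq\omega$, and $\eta$ cannot vanish while $\Sigma<0$. Hence $m_1+m_2$ reaches $\Lambda$ at a time $T_0\leq T\leq0$, and
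\[
\delta=\int_{T_0}^0(\varrho_1^n+\varrho_2^n)dt\geq0.
\]

\emph{Step 3: the size of $\beta_j$.} Assume $\delta\leq1$. Then the integral of $q$ over any interval of length at most $1$ is at most $C$. Define $t_*$ by $\Sigma(t_*)=-1$, and let
\[
G=\int_{t_*}^{T_0}(\dot\Sigma-2)dt=1-2(T_0-t_*)\in[0,1).
\]
Define angles in $(0,\pi]$ by $\cot\vartheta=\dot\eta/\eta$ and $\cot\bar\vartheta=\omega$. Then $\vartheta\leq\bar\vartheta$, $\vartheta(T)=\bar\vartheta(T_0)=\pi$, and $\dot\vartheta=\cos^2\vartheta+(q-k^2)\sin^2\vartheta$. By \eqref{gam} and \eqref{ric},
\[
\frac d{dt}(\bar\vartheta-\vartheta)\geq-(1+k^2+q)(\bar\vartheta-\vartheta)+c(\dot\Sigma-2)\quad\text{on }(t_*,T_0).
\]
Therefore $\pi-\vartheta(T_0)\geq cG$. On $(T_0,T)$ we have $\dot\vartheta\leq1+q(\pi-\vartheta)$, so Gronwall's inequality gives $\pi-\vartheta(T_0)\leq C|T_0|$ if $|T_0|\leq1$. In all cases
\[
G\leq C\min(1,|T_0|),\qquad\text{and hence}\qquad|t_*|=\tfrac12(1-G)+|T_0|\geq c.
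\]

At $T_0$ the $\theta_j$ equal $\pm\tau_0$ for some $\tau_0$. Since $\dot m_j\geq F(m_j)$,
\[
\delta\geq M(\tau_0+|T_0|)-M(\tau_0)\geq c\min(1,|T_0|)\sech^n\tau_0\geq cG\sech^n\tau_0.
\]
On $[t_*,T_0]$ each $\theta_j$ varies by at most $1$, so $\beta_j=z_j^n(\dot\theta_j-1)\leq C(\dot\Sigma-2)\sech^n\tau_0$. On $[T_0,0)$ we use $\beta_j\leq\varrho_j^n$. Together these give the first of the bounds
\begin{equation}\label{beta}
\int_{t_*}^0\beta_j\,dt\leq C\delta,\qquad\beta_j\leq C\delta\ \text{ on }(-\infty,t_*].
\end{equation}
The second follows from the first, Lemma \ref{mono} and $|t_*|\geq c$.

\emph{Step 4: the profiles.} Fix $j$. Let $t_0$ be the time at which $m_j=\Lambda/2$, or $t_0=0$ if there is none. Choose $\tau_j$ so that $\bar m=M(t+\tau_j)$ equals $m_j$ at $t_0$. The function $E=\min(m_j,\Lambda)-\bar m$ satisfies $(t-t_0)E\geq0$, because $\beta_j\geq0$. By concavity, $\dot E\leq F'(\bar m)E+\beta_j$. Hence
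\[
|E(t)|\leq\Big|\int_{t_0}^t\frac{\sech^n(t+\tau_j)}{\sech^n(\sigma+\tau_j)}\beta_j(\sigma)d\sigma\Big|\leq2^n\int_{-\infty}^0e^{-n|t-\sigma|}\beta_j(\sigma)d\sigma\leq C\delta
\]
by \eqref{beta}. Thus $|m_j-M(\cdot+\tau_j)|\leq C\delta$, and at $t=0$ we get $|M(\tau_1)-M(-\tau_2)|\leq C\delta$.

By symmetry assume $\tau_1\leq\tau_2$. For small $\delta$, both $\tau_1$ and $-\tau_2$ are at most $1$. Since $\sech(t+\sigma)\leq C\sech\sigma$ for $t\leq0$ and $\sigma\leq1$, it follows that $|M(t+\tau_1)-M(t-\tau_2)|\leq C\delta$. Take $\tau=\tau_2$.
\end{proof}

\section{Metrics with nearly spherical volume profile}\label{s3}

We need the following theorem of B\"ogelein, Duzaar and Scheven \cite{BDS}, the hyperbolic version of an inequality of Fusco and Julin \cite{FJ}. Let $E\subset\mathbb H^n$ have finite perimeter $P(E)$ and the volume of a ball $B_0$ of radius at most $R_0$. Then there is a point $o$ such that, with $r=\operatorname{dist}(\cdot,o)$,
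\begin{equation}\label{bds}
\frac12\int_{\partial^*E}|\nu_E-\nabla r|^2\leq C(n,R_0)\big(P(E)-P(B_0)\big).
\end{equation}
By the divergence theorem, the left side equals $P(E)-\int_E\Delta r\,d\mu$.

\begin{proposition}\label{one}
Let $u$ be admissible, with $|m(t)-M(t+\tau)|\leq\delta$ for all $t\leq0$. Then for some $o\in B$,
\[
\int_B\big(e^{\frac n2u}-e^{\frac n2u_{\tau,o}}\big)^2dx\leq C\delta.
\]
\end{proposition}

\begin{proof}
Let $\bar V=M(\tau)$, $b=(1+e^{2\tau})^{-1/2}$ and $\delta'=(be^\tau)^{-n}\delta$. The number $\delta'$ is comparable to $\delta/\bar V$. We may assume it is small, since the integral is at most $2\bar V+\delta$.

Multiply the hyperbolic metric by $b^{-2}$ and replace $w$ by $w-\tau$, keeping the names $\mu,r,w$. Then \eqref{sub} holds with $H(w)=\frac n2e^{kw}(b^2+(1-b^2)e^{2w})$, with equality for the cap
\[
\bar w=-\log\big(1+b^{-2}\sinh^2(br/2)\big).
\]
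These data are smooth in $b\in[0,1]$, which makes the constants below independent of $\tau$. Both sides of \eqref{bds} scale in the same way, so it holds uniformly for sets of bounded rescaled volume.

For $y>0$, the integral $\int(e^{nw}-y)^+d\mu$ is the supremum of the integrals of $e^{nw^*}-y$ over centered balls. So it differs from the same integral for $\bar w$ by at most $\delta'$. By superposition,
\begin{equation}\label{dist}
\Big|\int g(e^{nw})d\mu-\int g(e^{n\bar w})d\mu\Big|\leq\delta'\operatorname{Var}(g')
\end{equation}
for Lipschitz $g$ vanishing near $0$. Put $A(\xi)=\mu(\{w>\xi\})$, and define $\bar A$ likewise. For $\psi$ supported in a fixed compact interval, \eqref{dist} gives
\begin{equation}\label{dist2}
\Big|\int\psi\,(A-\bar A)\,d\xi\Big|\leq C\delta'\|\psi\|_{BV}.
\end{equation}
As $A$ is monotone, it is uniformly close to $\bar A$ on such intervals. Let $\kappa\in(0,1/3)$ be a dimensional constant, to be fixed in Step 3.

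\emph{Step 1: the level sets.} Let $\gamma(\xi)$ be the value of $|\nabla\bar w|$ on $\{\bar w=\xi\}$. Fix $0\leq\zeta\in C_c^\infty(-\infty,0)$ with $\zeta=1$ on $[-3\kappa,-\kappa/2]$. Let $I$ be the isoperimetric profile of the rescaled space, which is concave, and put
\[
J=\int\zeta(\bar w)|\nabla\bar w|^2d\mu=\int\zeta\gamma I(\bar A)\,d\xi.
\]
Test \eqref{sub} with $\int_{-\infty}^we^{-k\xi}\zeta\,d\xi$. Since $k+2\leq n$, we can apply \eqref{dist} to the right side, and we obtain $\int\zeta(w)|\nabla w|^2d\mu\leq J+C\delta'$. Also $\int\zeta(w)\gamma(w)^2d\mu\leq J+C\delta'$ by \eqref{dist}. Finally $I(\bar A)\leq I(A)+I'(A)(\bar A-A)$, so \eqref{dist2} with $\psi=\zeta\gamma I'(A)$ gives $J\leq\int\zeta\gamma I(A)d\xi+C\delta'$. By the coarea formula, these combine to
\begin{equation}\label{lev}
\int\zeta(w)\big(|\nabla w|-\gamma(w)\big)^2d\mu+2\int\zeta\gamma\big(P(\{w>\xi\})-I(A)\big)d\xi\leq C\delta'.
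\end{equation}

\emph{Step 2: the center.} By \eqref{lev}, there is $\xi\in[-2\kappa,-\kappa]$ such that $E=\{w>\xi\}$ has isoperimetric deficit at most $C\delta'$. Take $o$ from \eqref{bds}. Center $\bar w$ and $B_0$ at $o$, and let $r_0$ be the radius of $B_0$. For small $\delta'$ we have $-3\kappa\leq\bar w(r_0)\leq-\kappa/2$.

Since $\int_{B_0}\Delta r\,d\mu=P(B_0)\leq P(E)$, we get $\int_{B_0}\Delta r\,d\mu-\int_E\Delta r\,d\mu\leq C\delta'$. Here $\Delta r=(n-1)b\coth br$ is decreasing and $\mu(E)=\mu(B_0)$, so
\begin{equation}\label{asym}
\int_{E\triangle B_0}\varpi\,d\mu\leq C\delta',\qquad\varpi=\min(|r-r_0|,1).
\end{equation}
Let $f=\min(|w-\xi|,\kappa/2)$. Cutting off $(r-r_0)\nabla r$ gives a vector field $\mathcal X$ with $|\mathcal X|+|1-\operatorname{div}\mathcal X|\leq C\varpi$. Integrate $\operatorname{div}\mathcal X$ against the Lipschitz function $f1_E$ outside $B_0$, and against $f1_{E^c}$ inside $B_0$. By \eqref{lev} and \eqref{asym},
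\begin{equation}\label{hardy}
\int_{E\triangle B_0}f\,d\mu\leq C\int_{E\triangle B_0}\varpi\,(f+|\nabla f|)\,d\mu\leq C\delta'.
\end{equation}

Fix $L>1$ with $\ell(1-L)\leq-2/n$. Let $\ell_0$ equal $\ell$ on $[-L,0]$, extended continuously by constants. Then $|\ell_0(w)-\ell_0(\xi)|\leq Cf$. Using \eqref{hardy} and then \eqref{dist},
\begin{align*}
\int_{B_0}(\ell_0(w)-\ell_0(\xi))d\mu&\geq\int(\ell_0(w)-\ell_0(\xi))^+d\mu-C\delta'\\
&\geq\int_{B_0}(\ell(\bar w)-\ell_0(\xi))d\mu-C\delta'.
\end{align*}
Set $v=w-\bar w=u-u_{\tau,o}$ and $\varepsilon=\max(\ell(v),-2/n)$, and let $\bar\mu$ be the volume measure of the cap. On $B_0$ we have $e^{k\bar w}\varepsilon\geq\ell_0(w)-\ell(\bar w)$. Therefore
\begin{equation}\label{seed}
\int_{B_0}\varepsilon\,e^{-(k+2)\bar w}d\bar\mu\geq-C\delta.
\end{equation}

\emph{Step 3: propagation.} Put $R=e^{nv}-1-n\varepsilon$. Since $n\varepsilon\leq2(e^{nv/2}-1)$, we have $R\geq(e^{nv/2}-1)^2$. So it suffices to bound $\int R\,d\bar\mu$. In the metric of the cap,
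\[
-\Delta\ell(v)\leq\tfrac n2(e^{(k+2)v}-e^{kv})\leq e^{nv}-1+\tfrac k2\big(e^{nv}-1-n\ell(v)\big).
\]
Where $\varepsilon=-2/n$ we have $R\geq1$. Kato's inequality thus gives
\[
-\Delta\varepsilon\leq e^{nv}-1+nR=(n+1)(e^{nv}-1)-n^2\varepsilon.
\]
Let $B(\sigma)$ be the ball about $o$ with $\bar\mu(B(\sigma))=\sigma$, and set $Z(\sigma)=\delta-\int_{B(\sigma)}\varepsilon\,d\bar\mu$. The hypothesis on the profile gives $\int_{B(\sigma)}(e^{nv}-1)d\bar\mu\leq\delta$. Hence $Z\geq0$, and integrating the last display over $B(\sigma)$ gives
\[
Z''\leq n^2F(\sigma)^{2/n-2}Z\quad\text{on }(0,\bar V).
\]
The coefficient is integrable against $\min(\sigma,\Lambda-\sigma)$ on $(0,\Lambda)$. By Gronwall's inequality, the corresponding equation has solutions $Z_0$ and $Z_1$ comparable to $\sigma$ and to $\bar V-\sigma$ respectively. By the maximum principle, $Z/Z_0$ is nonincreasing and $Z/Z_1$ is nondecreasing.

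For small $\kappa$, the number $\sigma_0=\bar\mu(B_0)$ lies between $c(\kappa)\bar V$ and $\bar V/2$. Thus
\[
\max_{[0,\sigma_0]}Z\leq C_0Z(\sigma_0),\qquad Z(\bar V)\leq C(\kappa)Z(\sigma_0),
\]
with $C_0$ independent of $\kappa$. The weight in \eqref{seed} increases from $1$ to at most $e^{3(k+2)\kappa}$. Integrating \eqref{seed} by parts in $\sigma$, we find
\[
Z(\sigma_0)\leq C(\kappa)\delta+(e^{3(k+2)\kappa}-1)C_0Z(\sigma_0).
\]
Fix $\kappa$ so that the last coefficient is at most $1/2$. Then $\int R\,d\bar\mu\leq nZ(\bar V)\leq C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first reduce to $N[u_1]\geq0$. With $f=N[u_1]$, consider
\[
N[\tilde u]=f^+e^{k(\tilde u-u_1)}\ \text{ in }\Omega,\qquad\tilde u=u_1\ \text{ on }\partial\Omega.
\]
The function $u_1$ is a supersolution. Dropping the term $\frac n2e^{(k+2)\tilde u}$ gives a linear problem for $e^{k\tilde u}$, or for $\tilde u$ if $n=2$. By the maximum principle, its solution yields a bounded subsolution below $u_1$. So there is a solution $\tilde u\leq u_1$ in $C(\overline\Omega)\cap C^1(\Omega)$, and $0\leq N[\tilde u]\leq N[u_2]$. Since
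\[
\int_\Omega\big(e^{\frac n2u_1}-e^{\frac n2\tilde u}\big)^2dx\leq\int_\Omega(e^{nu_1}-e^{n\tilde u})dx,
\]
it is enough to prove \eqref{stab} for $(\tilde u,u_2)$. We rename $\tilde u$ as $u_1$.

The function $W=\ell(u_2)-\ell(u_1)$ satisfies
\begin{equation}\label{W}
-\Delta W\leq\tfrac n2\big(e^{(k+2)u_2}-e^{(k+2)u_1}\big)=Q(e^{u_1},e^{u_2})W,\qquad W|_{\partial\Omega}\leq0.
\end{equation}
Testing with $(W-\sigma)^+$ and letting $\sigma\downarrow0$ gives \eqref{unst} on $\Omega$, with $\phi=W^+$. If $n=2$, we transplant everything to $B$. Both functions are then admissible, since the hyperbolic density of $\Omega$ tends to infinity at $\partial\Omega$.

By Proposition \ref{profile}, the deficit $\delta$ is nonnegative. We may assume it is small, because $d_1^2\leq2\Lambda+\delta$. Propositions \ref{profile} and \ref{one} give caps $\bar u_1=u_{-\tau,o}$ and $\bar u_2=u_{\tau,o'}$ with $\|e^{nu_j/2}-e^{n\bar u_j/2}\|_2^2\leq C\delta$. After a M\"obius transformation, $o'=0$.

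It remains to make the centers agree. Let $\epsilon=\sech^n\tau$, which is comparable to the volume of the smaller cap. Moving the center of that cap to the other center changes $e^{n\bar u/2}$ by at most $C|o|\sqrt\epsilon$ in $L^2$. So it suffices to prove $|o|\leq C\sigma$, where $\sigma=\sqrt{\delta/\epsilon}$. We may assume $\sigma$ is small.

Put $Y_j=\epsilon^{-1/2}e^{nu_j/2}$, $f_j=\frac n2\epsilon^{2/n}Y_j^{1+2/n}$ and $\mathcal L(Y)=\ell(\frac2n\log Y)$. Define $\bar Y_j,\bar f_j$ likewise, and let $\mathcal G$ be the Dirichlet Green operator of the Euclidean ball. By \eqref{W},
\[
\mathcal L(Y_2)-\mathcal L(Y_1)\leq\mathcal Gf_2-\mathcal Gf_1.
\]
Since $\ell(\log|\varphi_o'|)$ is harmonic, the caps satisfy
\[
\mathcal L(\bar Y_2)=\mathcal G\bar f_2,\qquad\mathcal L(\bar Y_1)=\mathcal G\bar f_1+\ell(\log|\varphi_o'|).
\]
We have $\|Y_j-\bar Y_j\|_2\leq C\sigma$. Moreover $|f_j-\bar f_j|\leq C(e^{u_j}+e^{\bar u_j})|Y_j-\bar Y_j|$, so $\|\mathcal G(f_j-\bar f_j)\|_1\leq C\sigma$. Hence there is $x\in B$ with $x\cdot o\leq-|o|/2$ at which $|Y_j-\bar Y_j|+|\mathcal G(f_j-\bar f_j)|\leq C\sigma$ for both $j$.

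Now $\bar Y_2\geq1$, and $\mathcal L$ is Lipschitz on $[\frac12,\infty)$. At $x$ we therefore have $\mathcal L(Y_1)\geq\mathcal G\bar f_1-C\sigma\geq-C\sigma$. Thus $Y_1,\bar Y_1\geq\frac12$ there, and so $\mathcal L(\bar Y_1)\geq\mathcal G\bar f_1-C\sigma$. This says $\ell(\log|\varphi_o'(x)|)\geq-C\sigma$. But
\[
|\varphi_o'(x)|=\frac{1-|o|^2}{1-2x\cdot o+|o|^2|x|^2}\leq1-|o|,
\]
so $|o|\leq C\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dual}]
We have $N[u+\frac12\log\lambda]=\lambda^{k/2}N_\lambda[u]$ and $N_\lambda[u_1]\leq N[u_1]$. So Theorem \ref{general} applies to the functions $u_j+\frac12\log\lambda$, and dividing by $\lambda^{n/2}$ gives Theorem \ref{main}. For Theorem \ref{dual}, exchange $u_1$ and $u_2$.
\end{proof}

\begin{example}\label{sharp}
The exponent $2$ is optimal. On a cap other than a hemisphere, $\Delta+n$ has trivial Dirichlet kernel. Indeed, in angular degrees $0$ and $1$ the regular solutions are coordinate functions, and Sturm comparison handles higher degrees.

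Fix $\tau>0$ and a spherical harmonic $Y\neq0$ of degree $2$. The implicit function theorem gives solutions $u_1^\epsilon,u_2^\epsilon$ of $N[u]=0$ near $u_{-\tau,0},u_{\tau,0}$, with common boundary value $\log\sech\tau+\epsilon Y$. For small $\epsilon$, closeness in $C^1$ gives $u_1^\epsilon<u_2^\epsilon$ in $B$. The derivatives in $\epsilon$ at $0$ are nonzero and have angular degree $2$, so the deficit is $O(\epsilon^2)$. The pairs of caps form an embedded submanifold of $L^2\times L^2$ whose tangent vectors at this point have degrees $0$ and $1$. Hence $d_1(u_1^\epsilon,u_2^\epsilon)\geq c(\tau,Y)|\epsilon|$.
\end{example}

\section{Other domains and other boundary values}\label{s4}

To prove Theorem \ref{ball} we concentrate a hemisphere at a nonumbilic boundary point. This device goes back to Escobar \cite{E}; Jin and Xiong \cite{JX} used it for isoperimetric ratios. Apart from $k$ and $a$, the notation in this section is local.

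\begin{proof}[Proof of Theorem \ref{ball}]
Let $p=1+2/k$ and $q=p+1=n/k$. It suffices to find, on a M\"obius image of $\Omega$ in $S^n$, a smooth $U>0$ and a nonzero $\phi\in H_0^1$ with
\begin{gather*}
\Delta U-aU+aU^p\geq0,\qquad V=\int U^q<\tfrac12|S^n|,\\
\mathcal E=\int\big(|\nabla\phi|^2+a\phi^2-apU^{p-1}\phi^2\big)=0.
\end{gather*}
Indeed, the first eigenfunction $\phi_1>0$ of this form then has nonpositive eigenvalue. By convexity of $U^p$, the metrics $U^{2/k}g_{S^n}$ and $(U+\sigma\phi_1)^{2/k}g_{S^n}$ are the required pair for small $\sigma>0$.

\emph{Step 1: expansion.} The boundary has a nonumbilic point. The sphere or plane tangent there with the same mean curvature contains points outside $\overline\Omega$. Invert about one of them. After a rigid motion, $\Omega=\{f>0\}$, where $f$ is smooth, constant near infinity, and
\[
f(y)=y_n+h(y')+O(|y|^3)
\]
with $h$ a nonzero trace-free quadratic form.

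Use $y$ as stereographic coordinate on $S^n$. Let $x=2y_n/(1+|y|^2)$ and $S_+=\{x>0\}$. Then $\Omega_\epsilon=\Omega/\epsilon$ is the set where $\phi=x+\epsilon\varphi_\epsilon>0$, with
\[
\varphi_\epsilon=\frac{2(f(\epsilon y)-\epsilon y_n)}{\epsilon^2(1+|y|^2)}.
\]
These functions are uniformly bounded. Their spherical gradients are $O(|y|)$, which is square integrable because $n\geq3$. So they converge in $H^1(S^n)$, and locally uniformly in $y$, to $2h(y')/(1+|y|^2)$. The trace $\xi$ of this limit on the equator is nonzero and orthogonal to spherical harmonics of degree at most $1$. Also $\epsilon^{-1}(1_{\Omega_\epsilon}-1_{S_+})$ converges weakly to the measure with density $\xi$ on the equator. For small $\epsilon$, adding a fixed element of $C_c^\infty(S_+)$ to $\varphi_\epsilon$ does not change $\Omega_\epsilon$. Thus the limit $\varphi$ can be chosen in a dense subset of the $H^1(S_+)$ functions with trace $\xi$.

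On a cap slightly larger than $S_+$, take $\eta$ with $(\Delta+n)\eta=0$, and solve $(\Delta+n)\eta_2=\sigma-\frac{np}2\eta^2$ with $\sigma>0$. For small $\epsilon$, $U=1+\epsilon\eta+\epsilon^2\eta_2$ satisfies the differential inequality. Since $\phi$ vanishes on $\partial\Omega_\epsilon$,
\[
\int_{\Omega_\epsilon}(1+|\nabla\phi|^2-n\phi^2)=(n+1)\int_{\Omega_\epsilon}x^2+\epsilon^2\int_{\Omega_\epsilon}(|\nabla\varphi_\epsilon|^2-n\varphi_\epsilon^2),
\]
and the first term on the right is $\frac12|S^n|+O(\epsilon^3)$. The rest of $V+\mathcal E$ is
\[
\int_{\Omega_\epsilon}(U-1)(q-np\phi^2)+\frac{p\epsilon^2}2\int_{S_+}\big(q-n(p-2)x^2\big)\eta^2+O(\epsilon^3).
\]
Using $q-npx^2=\frac q2(\Delta+n)x^2$ and integrating by parts on $S_+$, we obtain
\begin{gather*}
V+\mathcal E=\tfrac12|S^n|+\epsilon^2\big(\mathcal Q(\eta,\varphi)+O(\sigma)\big)+o(\epsilon^2),\\
\mathcal Q=\int_{S_+}\Big(|\nabla\varphi|^2-n\varphi^2-2npx\eta\varphi+\frac{pq}2(1-3x^2)\eta^2\Big)+q\int_{\partial S_+}\eta\varphi.
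\end{gather*}
Suppose $\mathcal Q(\eta,\varphi)<0$ and $\int_{S_+}\eta=0$. Replace $\eta$ by $\eta+tx$, with $t$ in a small fixed interval about $0$. For small $\sigma$ and $\epsilon$ we have $V+\mathcal E<\frac12|S^n|$, while $\mathcal E=-\epsilon qt\int_{S_+}x+o(\epsilon)$. So $\mathcal E=0$ for some $t$, as required.

The form $\mathcal Q$ splits over the spherical harmonics of the equator, and the high modes of a fixed extension of $\xi$ tend to $0$ in $H^1$. It therefore suffices to make $\mathcal Q$ negative, with nonzero trace of $\varphi$, in each mode $Y$ of degree $l\geq2$.

\emph{Step 2: one mode.} Let $\int Y^2=1$, $x=\cos\theta$ and $K=(l-1)(l+n-1)$. Let $\zeta=\zeta_0(\theta)Y$ be harmonic away from the south pole, with $\zeta_0(\pi/2)=1$, and put $d=\zeta_0'(\pi/2)$. In the variable $t=\log\tan(\theta/2)$, the function $g=\zeta_0\sech^kt$ is positive and increasing, and solves $\ddot g=((l+k)^2-a\sech^2t)g$. Multiply by $2\dot g$ and integrate over $t<0$. Since $a>0$, this gives
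\[
d^2>(l+k)^2-a=K+\tfrac n2.
\]
For any smooth $\psi$, Bochner's formula gives
\[
\Delta(\nabla x\cdot\nabla\psi)=\nabla x\cdot\nabla(\Delta\psi+2k\psi)-2x\Delta\psi.
\]
Hence $\eta=((n-1)x\zeta-\nabla x\cdot\nabla\zeta)/d$ solves $(\Delta+n)\eta=0$. On the equator $\eta=Y$ and $\partial_\theta\eta=\nu Y$, where $\nu=K/d$. Likewise, for $b\in\mathbb R$,
\[
\varphi=x\eta-\tfrac1k\nabla x\cdot\nabla\eta+(b-\tfrac\nu k)\eta
\]
has trace $bY$ and solves $(\Delta+n)\varphi=-npx\eta$.

Put $j=np\int_{S_+}x\eta^2$. Green's identity for $\eta$ and $\varphi$ gives $\partial_\theta\varphi=(\nu b-j)Y$ on the equator. Comparing with direct differentiation, we find $kj=\nu^2-K+\frac n2$. Integration by parts also gives
\[
np\int_{S_+}x\eta\big(x\eta-\tfrac1k\nabla x\cdot\nabla\eta\big)=\frac{pq}2\int_{S_+}(1-3x^2)\eta^2.
\]
Therefore $\mathcal Q=\nu b^2+(q-2j)b+j\nu/k$. Its discriminant in $b$ is $4k^{-2}\big(K^2-(K+\frac n2)\nu^2\big)$, which is positive. So $\mathcal Q<0$ for some $b\neq0$.
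\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $g=e^{2u_1}|dx|^2$ and $u=u_2-u_1$. We use \cite[Theorem 1.4]{GHM}: if $D\Subset\Omega_0$ is a domain, and $v\in C^2(\overline D)$ is positive in $D$, zero on $\partial D$ and satisfies $-\Delta_gv+1\leq\lambda'e^{2v}$ for a constant $\lambda'$, then
\[
4\pi\int_De^{2v}d\mu_g-\lambda'\Big(\int_De^{2v}d\mu_g\Big)^2\leq4\pi\mu_g(D)-\mu_g(D)^2.
\]
For a set $D$, put $\alpha=\frac\lambda{4\pi}\int_De^{2u_2}dx$ and $\beta=\frac\lambda{4\pi}\int_De^{2u_1}dx$. Let $t>c_0$, and take $v=u-t$ and $\lambda'=\lambda e^{2t}$ on a component of $\{u>t\}$. Since $\lambda\leq1$, we get
\begin{equation}\label{ab}
\alpha(1-\alpha)\leq e^{2t}\beta(1-\beta).
\end{equation}
This also holds for subsets of $\{u=t\}$. It passes to disjoint unions of these sets, because $\alpha\geq e^{2t}\beta$ on each of them.

Exhaust $\{u>c_0\}$ in order of decreasing $u$. Then $\alpha$ is a Lipschitz function of $\beta$, with slope $e^{2t}$ at level $t$. We may assume $\alpha+\beta<1$ throughout. Define $d$ and $\gamma$ by
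\[
e^{2d}=\frac{\alpha(1-\beta)}{\beta(1-\alpha)},\qquad e^{2\gamma}=\frac{\alpha(1-\alpha)}{\beta(1-\beta)}.
\]
By \eqref{ab}, $d$ is nondecreasing from its initial value $M_0$, and the final value of $\gamma$ is at most $c_0$. Thus, for $\{u>c_0\}$,
\[
1-\alpha-\beta=\frac{\sinh\gamma}{\sinh d}\leq\frac{\sinh c_0}{\sinh M_0}.
\]
When $\lambda=1$, all these are equalities for $u_1=u_{0,0}$ and $u_2=u_{M_0,0}$ on the disk $\{u_2-u_1>c_0\}$.
\end{proof}

\end{document}
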